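\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\w}{\widetilde}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bf Uniform convergence of entropy solutions to the one-dimensional unipolar hydrodynamic model for semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bounded entropy solutions of the damped Euler--Poisson equations in an interval with insulating ends. For $1<\gamma\le3$, Huang, Li, Yu and Yuan constructed a solution that converges exponentially to the stationary solution in $L^2$. We prove that for all $\gamma>1$ every entropy solution converges in $L^\infty$, at every exponential rate below that of the linearized problem. No faster rate is possible. The initial data may be large and may contain vacuum, which therefore disappears in finite time. The main step is a local estimate: an entropy solution that is close to a non-vacuum constant state in $L^1$ is close to it in $L^\infty$.

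\medskip
\noindent{\bf 2020 AMS Classification}: 35L65, 35B40, 35Q35.
\end{abstract}

\section{Introduction}

The subject of this paper is the isentropic Euler--Poisson system
\begin{equation}\label{semi}
n_t+J_x=0,\qquad J_t+\Big(\frac{J^2}{n}+p(n)\Big)_x=nE-J,\qquad E_x=n-D(x),
\end{equation}
for $0<x<1$, $t>0$. The unknowns are the electron density $n\ge0$, the current $J=nu$ and the electric field $E$. We put $u=0$ where $n=0$. The pressure is $p(n)=p_0n^\gamma$ with $\gamma>1$, $\theta=\frac{\gamma-1}2$ and $p_0=\theta^2/\gamma$. The doping profile satisfies $D\in C[0,1]$ and $0<D_*\le D\le D^*$. We impose
\begin{equation}\label{initial}
(n,J)|_{t=0}=(n_0,J_0),\qquad J|_{x=0}=J|_{x=1}=0,\qquad E|_{x=0}=0,
\end{equation}
where
\begin{equation}\label{data}
0\le n_0\le M_1,\qquad |J_0|\le M_1n_0,\qquad \int_0^1(n_0-D)\,dx=0 .
\end{equation}
By Hsiao and Yang \cite{HY}, the stationary problem
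\begin{equation}\label{steady}
p(\w N)_x=\w N\w E,\qquad \w E_x=\w N-D,\qquad \w E(0)=\w E(1)=0
\end{equation}
has a unique solution, with $\w N\in C^2[0,1]$ and $D_*\le\w N\le D^*$.

We begin with what is known for the Euler equations without sources. Bounded entropy solutions with large data exist by the work of DiPerna \cite{Di}, Ding, Chen and Luo \cite{DCL}, Lions, Perthame and Tadmor \cite{LPT}, and Lions, Perthame and Souganidis \cite{LPS}. The pointwise information on them is one-sided. Invariant regions, and the attracting regions of Lu, Sawada and Tsuge \cite{LST}, bound the density from above but not from below. For $\gamma=3$ and solutions away from vacuum, Golding \cite{Go} adapted the De Giorgi method of Silvestre \cite{Si} to pass from $L^1$ bounds to one-sided $L^\infty$ bounds on the Riemann invariants. For finite entropy solutions of genuinely nonlinear $2\times2$ systems, Ancona, Marconi and Talamini \cite{AMT} proved vanishing mean oscillation outside the jump set.

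For \eqref{semi}, entropy solutions were constructed by Zhang \cite{Zh} and by Marcati and Natalini \cite{MN}; see also Lu \cite{Lu}. Their convergence to the stationary solution was proved in \cite{HPY,Yu} under assumptions on the growth of the density. The closest work to ours is that of Huang, Li, Yu and Yuan \cite{HLYY}. For $1<\gamma\le3$ they obtained a solution which is bounded uniformly in time and converges in $L^2$ at some exponential rate. Such convergence does not exclude vacuum, or oscillations of order one on small sets, at arbitrarily late times. To our knowledge, uniform convergence has been known only for small or smooth solutions, as in \cite{HY,CJ}.

Here we prove uniform convergence for all solutions in the following class.

\begin{definition}\label{def}
Extend $n,D$ evenly and $J$ oddly to $2$-periodic functions of $x$, and put $E=\int_0^x(n-D)$. Then $(n,J)$ is an entropy solution of \eqref{semi}, \eqref{initial} if $n\ge0$ and $u$ are bounded on bounded time intervals, and
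\[
\int_0^\infty\!\!\int_\R\big(\eta\psi_t+q\psi_x+\eta_J(nE-J)\psi\big)dx\,dt+\int_\R\eta(n_0,J_0)\psi(x,0)\,dx\ge0
\]
for all $0\le\psi\in C_c^\infty(\R\times[0,\infty))$ and all the convex weak entropy pairs \eqref{pairs}.
\end{definition}

The linear entropies give the weak form of the equations. The reflection expresses the insulating boundary condition. In particular no energy enters through the ends, a property also used in \cite{HLYY}.

\begin{theorem}[\textbf{Existence and uniform estimates}]\label{main}
Let $\gamma>1$ and assume \eqref{data}. A global entropy solution exists. There are $C,T_0$, depending only on $\gamma,D_*,D^*,M_1$, such that every entropy solution satisfies, almost everywhere,
\[
n\le C,\quad |J|\le Cn,\quad |E|\le D^*\quad\text{for }t>0,\qquad\quad n\ge D_*/2\quad\text{for }t>T_0 .
\]
\end{theorem}

The linearization of \eqref{semi} at $(\w N,0)$ decays like $\rho(t)$, where
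\[
\Lambda_1=\min_{0\ne\psi\in H_0^1}\frac{\int_0^1\big(p'(\w N)\psi_x^2/\w N+\psi^2\big)}{\int_0^1\psi^2/\w N},\quad
\omega=\tfrac12-\sqrt{(\tfrac14-\Lambda_1)_+},\quad
\rho(t)=\begin{cases}e^{-\omega t},&\Lambda_1\ne\frac14,\\(1+t)e^{-t/2},&\Lambda_1=\frac14.\end{cases}
\]

\begin{theorem}[\textbf{Large time behavior}]\label{main2}
Under the same assumptions, every entropy solution satisfies, for each $\omega'<\omega$ and a.e.\ $t>0$,
\begin{align}
\|(n-\w N,\,u,\,E-\w E)(t)\|_{L^\infty(0,1)}&\le C_{\omega'}e^{-\omega't},\label{rateinf}\\
\|(n-\w N,\,J,\,E-\w E)(t)\|_{L^2(0,1)}&\le C\rho(t).\label{rate2}
\end{align}
The constants depend only on $\gamma,D,M_1$ and, in \eqref{rateinf}, on $\omega'$. There are solutions with $\limsup_{t\to\infty}\|n-\w N\|_{L^1}/\rho(t)>0$.
\end{theorem}

\begin{remark}
We have $\omega=\frac12$ whenever $D_*\ge\frac14$. We do not know whether \eqref{rateinf} holds with $C\rho(t)$ on the right. The case $\gamma=1$ and the Cauchy problem are not treated.
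\end{remark}

The difficulty is the lower bound on the density. Each shock lowers the Riemann invariant $w$ or $-z$ of the other family by a cubic amount, and these losses could add up over infinitely many scales. We examine a place and a scale at which the density is nearly minimal. Large waves stay out of its backward sound cone, and inside the cone each wave family obeys the Burgers equation up to a small error. The Oleinik inequality then produces a larger region in the past where the density is just as low. So a new minimum cannot arise at a small scale.

Section \ref{prelim} collects identities for the entropies. Section \ref{local} proves the local estimate, and Section \ref{large} proves Theorems \ref{main} and \ref{main2}. The constant $C$ may change from line to line, and suprema are essential suprema. A \emph{segment} is always horizontal and lies at a Lebesgue time of $t\mapsto(n,u,\one_{\{n=0\}})\in L^1_{loc}$.

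\section{Preliminary and formulation}\label{prelim}

In Sections \ref{prelim} and \ref{local} we consider, with a bounded force $F$,
\begin{equation}\label{euler}
n_t+J_x=0,\qquad J_t+(nu^2+p(n))_x=nF .
\end{equation}
Write $r=n^\theta$, $w=u+r$, $z=u-r$, $\lambda_2=u+\theta r$, and
\[
\lambda=\frac{3-\gamma}{2(\gamma-1)},\quad \lambda_-=\min(\lambda,0)>-\tfrac12,\quad m=\lambda+3,\quad \kappa=\frac{1+\theta}2,\quad \kappa'=\frac{1-\theta}2 .
\]
The weak entropy pairs are \cite{LPT}
\begin{equation}\label{pairs}
(\eta^g,q^g)=c_\lambda\, n\int_{-1}^1(1,\ u+\theta rs)\,g(u+rs)(1-s^2)^\lambda ds,\qquad c_\lambda^{-1}=\int_{-1}^1(1-s^2)^\lambda ds,
\end{equation}
and the convex ones are those with convex $g$. An entropy solution of \eqref{euler} has bounded $n,u$ and satisfies $\eta^g_t+q^g_x\le F\eta^{g'}$ for all convex $g$. This class is preserved by dilations, Galilean changes, the reflection $(x,u)\to(-x,-u)$, and the scaling $(r,u,t)\to(r/\bar r,u/\bar r,\bar rt)$. Hence any non-vacuum state can be \emph{normalized} to $(n,u)=(1,0)$. Taking $\ell$ as the unit of length and time multiplies $F$ by $\ell$.

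If an entropy inequality depends in a $C^1$ way on a parameter $k$, we may substitute a Lipschitz function $k(x,t)$, adding $\eta_kk_t+q_kk_x$ to its right side. This follows by mollifying in $(x,t)$ and using the chain rule.

Let $(\eta_l,q_l)$ be the pair with $g(s)=(s-k)_+^l$. The substitution $\upsilon=r(1-s)$ gives
\begin{equation}\label{edge}
(\eta_l,q_l)=c_\lambda\int_0^{2r}(1,\ \lambda_2-\theta\upsilon)\,(w-k-\upsilon)_+^l\,\upsilon^\lambda(2r-\upsilon)^\lambda d\upsilon .
\end{equation}
Since $g$ is a limit of smooth convex nondecreasing functions,
\begin{equation}\label{sub}
(\eta_l)_t+(q_l)_x\le0\qquad\text{if } l\ge1,\ k=k(t),\ k'\ge\|F\|_\infty .
\end{equation}

Put $a=w-1$, $b=-z-1$ and $V=|a|+|b|$. The reflection exchanges $a$ and $b$, so each statement on $a$ has a mirror image for $b$. Define $\phi$ and a new space variable $y$ by
\[
\phi_x=1-n,\quad \phi_t=J,\qquad y=x-\kappa'\phi,\qquad j:=y_x=1+\kappa'(n-1).
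\]
If $a,b\le\sigma$ with $\sigma$ small, then $\frac12\le j\le2+\theta$, even at vacuum, so $(x,t)\mapsto(y,t)$ is bi-Lipschitz. A balance law $R_t+S_x=G$ becomes $(R/j)_t+(S-\kappa'JR/j)_y=G/j$. This coordinate, a combination of the Eulerian and the Lagrangian one, removes the terms $ab$ from the fluxes.

\begin{lemma}\label{expand}
Let $a,b\le\sigma$ with $\sigma$ small, and let $k=O(\sigma)$ be a constant. There are a measure $\mu\ge0$ and functions $\mathsf e\ge V^2/C$, $\mathsf v$ and $\mathsf h\ge0$ of the state such that
\begin{align}
&\mathsf e_t+\big(\theta(a^2-b^2)+O(V^3)\big)_y=-\mu+O(|F|),\qquad \mathsf e=a^2+b^2+O(V^3),\label{ee}\\
&\mathsf v_t+\big(\theta\mathsf v+\tfrac\kappa2a^2+O(V^3)\big)_y=-\tfrac{\kappa}{4\theta}\mu+O(|F|),\qquad \mathsf v=a+O(V^2),\label{vv}\\
&\mathsf h_t+\Big(\mathsf h\Big[\theta+\kappa a-\kappa\frac{(a-k)_+}{m+1}+O(\sigma^2+V^2)\Big]\Big)_y\le O(|F|),\label{hh}
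\end{align}
and $\mathsf h=(a-k)_+^m+O\big(\sigma^{m+\lambda_-}(\sigma+V)\big)$.
\end{lemma}

\begin{proof}
The states form a bounded set, and $u=\frac{a-b}2$, $r=1+\frac{a+b}2$. Write $p(n|\bar n)=p(n)-p(\bar n)-p'(\bar n)(n-\bar n)$. The energy relative to $(\bar n,0)$ and its flux are
\begin{equation}\label{rel}
\eta_*=\tfrac12nu^2+\frac{p(n|\bar n)}{\gamma-1},\qquad q_*=u\big(\eta_*+p(n)-p(\bar n)\big).
\end{equation}
With $\bar n=1$ and $\mathsf e=4\eta_*/j$, Taylor expansion gives \eqref{ee}.

Let $\mathsf a,\mathsf b=(\pm J+\theta(n-1))/j$. The flux of $\mathsf a$ is
\[
\theta\mathsf a+nu^2+p(n|1)+\kappa'j\,\mathsf{ab}=\theta\mathsf a+\tfrac\kappa2(a^2+b^2)+O(V^3).
\]
So $\mathsf v=\mathsf a+\frac\kappa{4\theta}\mathsf e$ satisfies \eqref{vv}.

Let $\mathsf h$ be a suitable constant multiple of $\eta_2/j$ at the level $1+k$. Its flux is $\mathsf h\,(jq_2/\eta_2-\kappa'J)$. If $r\ge\frac12$, then \eqref{edge} gives $\mathsf h=(a-k)_+^m(1+O(\sigma+V))$ and
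\[
q_2/\eta_2=\lambda_2-\theta\tfrac{\lambda+1}{\lambda+4}(a-k)_++O(\sigma^2).
\]
We conclude from $\theta(\lambda+1)=\kappa$ and $j\lambda_2-\kappa'J=\theta+\kappa a+O(V^2)$. If $r<\frac12$, then $V\ge1$, $q_2/\eta_2$ is bounded, and \eqref{edge} gives $\eta_2\le C\sigma^{m+\lambda_-}$.
\end{proof}

\section{Local a priori estimates}\label{local}

Let $Q_\ell=(-\ell,\ell)^2$. This section proves the following estimate.

\begin{theorem}\label{eps}
There are $C,\beta>0$ depending only on $\gamma$ with the following property. Let $(n,J)$ be an entropy solution of \eqref{euler} in $Q_2$ with $|u|+r\le M$, where $M\ge1$. Put $\epsilon_*=\|F\|_\infty+\iint_{Q_2}(|n-1|+|J|)$. If $CM^C\epsilon_*^\beta\le1$, then $V\le CM^C\epsilon_*^\beta$ a.e.\ in $Q_{1/2}$.
\end{theorem}

\subsection{Maximum principle}

Put $\DD=\partial_t+(u+\theta rs)\partial_x$ for $|s|\le1$, and $r_0=1/(4+4\theta)$. Since $\DD\phi=u+\theta rs(1-n)$,
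\begin{equation}\label{clock}
\DD(t-4\phi)\le CM^C\one_{\{r\ge r_0\}}\qquad\text{if } u+rs\ge\tfrac12,\ |u|+r\le M .
\end{equation}
Using $t-4\phi$ in place of time allows a De Giorgi iteration (cf.\ \cite{Si,Go}) in the presence of vacuum.

\begin{lemma}\label{DG}
Let $(n,J)$ be an entropy solution with $|u|+r\le M$ in a bounded open set $\Omega\subset\{t<t_0\}$. Let $k(t)\ge\frac12$ be affine with $k'\ge\|F\|_\infty$. Let $\Psi$ be Lipschitz, with $\Psi\le0$ on $\partial\Omega\cap\{t<t_0\}$, and suppose that $\DD\Psi\le T^{-1}\one_{\{r\ge r_0\}}$ whenever $u+rs\ge k$. Then a.e.\ in $\{\Psi>1\}$
\[
w\le k+CM^C\Big(T^{-2}\iint_{\Omega\cap\{r\ge r_0\}}(w-k)_+^m\Big)^{1/(m+1)} .
\]
\end{lemma}

\begin{proof}
Let $k_i=k+(1-2^{-i})\Delta$ with $\Delta>0$. Let $\zeta_i$ rise linearly from $0$ to $1$ as $2\Psi$ goes from $1-2^{-i}$ to $1-2^{-i-1}$. Put $Y_i=\iint_{\{r\ge r_0\}}\zeta_i^2(w-k_i)_+^m$. At the level $\hat k=(k_i+k_{i+1})/2$, \eqref{sub} gives for $l=1,2$
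\[
(\zeta_{i+1}\eta_l)_t+(\zeta_{i+1}q_l)_x\le S_l:=C2^iT^{-1}\zeta_i^2\eta_l\one_{\{r\ge r_0\}} .
\]
Hence $\int\zeta_{i+1}\eta_l\,dx\le\|S_l\|_{L^1}$, and the left side is a measure of total variation at most $2\|S_l\|_{L^1}$. Differentiating $\iint_{x<x'}(\zeta_{i+1}\eta_1)(x)(\zeta_{i+1}\eta_2)(x')$ in time yields the classical div--curl interaction estimate
\[
\iint\zeta_{i+1}^2(\eta_1q_2-\eta_2q_1)\le C\|S_1\|_{L^1}\|S_2\|_{L^1}.
\]
Now $\eta_1q_2-\eta_2q_1=\theta(\eta_1\eta_3-\eta_2^2)$. By \eqref{edge} this is a double integral with a nonnegative integrand containing the factor $(\upsilon-\upsilon')^2$. Restricting it to $\upsilon,\upsilon'\le\frac12\min(w-\hat k,r)$ shows that it is at least $(w-\hat k)_+^{2m}/(CM^C)$ when $r\ge r_0$. There we also have $\eta_l\le CM^C(w-\hat k)_+^{m+l-2}$. Therefore
\[
Y_{i+1}\le C^{i+1}M^CT^{-2}\Delta^{-m-1}Y_i^2,
\]
and $Y_i\to0$ if $\Delta^{m+1}\ge CM^CT^{-2}Y_0$. So $w\le k+\Delta$ in $\{\Psi>\frac12,\ r\ge r_0\}$. Finally use $\eta_2$ at the level $k+\Delta$, with a cutoff rising between $\Psi=\frac12$ and $\Psi=1$. The source now vanishes, so $\eta_2=0$ in all of $\{\Psi>1\}$.
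\end{proof}

We shall apply this with $\Psi=2$ at an arbitrary point of the line $t=t_0$. A bound that holds in a lower half-neighborhood of every point of an open set holds a.e.\ in that set, by the Lebesgue density theorem.

\subsection{Comparison with the Burgers equation}

One convex entropy suffices to select the entropy solution of the Burgers equation \cite{Pa,DOW}, and Lamy and Otto \cite{LO} made this quantitative. We follow the Hamilton--Jacobi approach of \cite{DOW,LO}. Our version must allow errors in the equations, and functions with no useful lower bound.

Given $K_0,K\ge1$, let $\bar\eta(s)=(s+K)_+^m$ and $\bar q(s)=\int_{-K}^s s'\bar\eta'(s')ds'$. On a rectangle $R$ of the $(\xi,\tau)$ plane consider bounded functions $\alpha,v,f,q$ and $\eta,e\ge0$, and a measure $\nu$, such that:
\begin{itemize}
\item[(B1)] $v_\tau+f_\xi=\nu$ and $\eta_\tau+q_\xi\le e$;
\item[(B2)] $v$, $f$, $\eta$, $q$, $vq-f\eta$ differ by at most $e$ from $\alpha$, $\frac12\alpha^2$, $\bar\eta(\alpha)$, $\bar q(\alpha)$, $\alpha\bar q(\alpha)-\frac12\alpha^2\bar\eta(\alpha)$, respectively;
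\item[(B3)] $\alpha\le K_0$, and on unit segments $\int|\alpha|\le K_0$ and $\int(|v-\alpha|+|\eta-\bar\eta(\alpha)|)\le e_0\le1$.
\end{itemize}
Put $\EE=e_0+|\nu|(R)+\iint_Re$. In this subsection constants depend on $K_0,K,m$.

In the proofs we take $v,f,\eta,q,\nu$ smooth and write $\bar\nu(\tau)=\int|\nu|d\xi$. This is justified by mollification. Indeed (B1) and (B2) persist with an $o(1)$ change of $e$ in $L^1$, and we use (B3) only through convex inequalities on $(v,\eta)$, which also persist.

\begin{lemma}\label{L2}
Let $R=(-2,2)\times(0,1)$, and let $K$ be large in terms of $K_0$. Then $\iint_{\{|\xi|<1\}}\alpha^2\le C(1+\EE)$.
\end{lemma}

\begin{proof}
Fix $0\le\zeta\in C_c^\infty(-2,2)$, positive on $[-1,1]$, with $\int\zeta=1$. Let $\Phi_\xi=v$ and $\int\zeta\Phi\,d\xi=0$. Then $|\Phi|\le C_1$ and $\Phi_\tau=-f+\int\zeta f+O(\bar\nu)$. By (B3) and Jensen's inequality, $1\le\int\zeta\eta\le C$ when $K$ is large. By (B1),
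\[
\frac d{d\tau}\int\zeta(C_1-\Phi)\eta+\int\zeta f\int\zeta\eta\le\int\zeta(f\eta-vq)+C\int(|q|+e)+C\bar\nu .
\]
The functions $\bar\eta(\alpha),\bar q(\alpha)$ vanish unless $-K\le\alpha\le K_0$. So the right side is at most $C(1+\int e+\bar\nu)$ by (B2). Integrate in $\tau$.
\end{proof}

Let $R_d$ be $R$ without a layer of width $d$ along its bottom and its lateral sides.

\begin{lemma}\label{burgers}
Assume also that $\iint\alpha^2\le K_0$ on unit squares, and that the sides of $R$ are at most $W$. For a suitable $K=K(K_0)$ there is $\delta_1\in(0,1)$ such that the following holds when $W^3\EE^{\delta_1}$ is small. There is an entropy solution of $\bar\alpha_\tau+(\bar\alpha^2/2)_\xi=0$ in $R'=R_{4K}$, with $|\bar\alpha|\le K$ and $\bar\alpha_\xi\le C$, such that
\begin{equation}\label{close}
\iint_{R'}|\alpha-\bar\alpha|^2+\Big|\int_I(\alpha-\bar\alpha)\,d\xi\Big|\le CW^3\EE^{\delta_1}
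\end{equation}
for all segments $I$ in $R'$ or on its top side.
\end{lemma}

\begin{proof}
Choose $\Phi$ with $\Phi_\xi=v$ and $|\Phi_\tau+f|\le\bar\nu$. The hypotheses give
\begin{gather}
|\Phi(\xi,\tau)-\Phi(\xi',\tau')|\le K_1(1+|\xi-\xi'|+|\tau-\tau'|),\label{coarse}\\
\Phi(\xi+l,\tau)\le\Phi(\xi,\tau)+K_0l+\EE\qquad(0\le l\le1),\label{oneside}
\end{gather}
where $K_1\ge1$ depends only on $K_0$. Take $K'=8K_1+1$ and $K=K'+2$. For $P'=(\xi',\tau')$ earlier than $P=(\xi,\tau)$, put $\mathcal A(P',P)=(\xi-\xi')^2/(2(\tau-\tau'))$.

\emph{Step 1: upper bound for $\Phi$.} For $|c|\le K$ we have $\Phi_\tau+c\Phi_\xi\le c^2/2+Ce+\bar\nu$. Integrate along the lines of speed $c$ that fill a strip of width $\EE^{1/2}$, take the average, and use \eqref{oneside} at both ends. For $P,P'\in R_1$ this gives
\begin{equation}\label{up}
\Phi(P)\le\Phi(P')+\mathcal A(P',P)+C\EE^{1/2}\quad\text{if }\tau-\tau'\ge1/K',\ |\xi-\xi'|\le K'(\tau-\tau').
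\end{equation}

\emph{Step 2: lower bound for $\Phi$.} Let $P_0=(\xi_0,\tau_0)\in R_{3K}$, $\vartheta=\EE^{\delta_1}$ and $s=\tau_0+\vartheta-\tau$. Let $\Theta(c)=\max_{|c'|\le K'}(cc'-c'^2/2)$. On $\{|\xi-\xi_0|\le2K',\ \tau_0-1\le\tau\le\tau_0\}$ put
\[
Z=Z_0-s\,\Theta\big((\xi_0-\xi)/s\big),\qquad c=Z_\xi,\qquad \chi=Z-\Phi,
\]
where the constant $Z_0$ is chosen so that $\max\chi(\cdot,\tau_0-1)=0$. Then $Z_\tau+c^2/2=0$, $|c|\le K'$ and $-1/s\le c_\xi\le0$. By \eqref{coarse}, $\chi<0$ on the lateral sides, and the maximum is attained at a point $P_1=(\xi_1,\tau_0-1)$ with $|\xi_1-\xi_0|\le K'$. Put
\[
\w\eta=\eta-\bar\eta(c)-\bar\eta'(c)(v-c),\quad \w q=q-\bar q(c)-\bar\eta'(c)(f-\tfrac12c^2),\quad \Pi=f-cv+\tfrac12c^2 .
\]
Then $\Pi=\frac12(\alpha-c)^2+O(e)$, and
\begin{gather*}
\w\eta_\tau+\w q_\xi\le-\bar\eta''(c)c_\xi\Pi+C(e+|\nu|),\qquad \chi_\tau+c\chi_\xi=\Pi+O(\bar\nu),\\
\w\eta\chi_\tau+\w q\chi_\xi=-\Delta+O(e+|\w\eta|\bar\nu),\qquad \Delta=\frac{\alpha-c}2\int_c^\alpha(\varsigma-c)(\alpha-\varsigma)\bar\eta''(\varsigma)\,d\varsigma .
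\end{gather*}
Since $\bar\eta''\ge1$ on $[-K'-1,\infty)$, we have $\Delta\ge C^{-1}\min(|\alpha-c|^4,|\alpha-c|^2)$. Let $Y(\tau)=\int(\chi_+\w\eta+\chi_+^2/s)\,d\xi$, so that $Y(\tau_0-1)=0$. As long as $\chi\le c_1\vartheta$, with $c_1$ a small constant, we obtain
\[
Y'\le\int_{\{\chi>0\}}\Big(\frac Cs\chi(\alpha-c)^2+\frac{\chi^2}{s^2}-\Delta\Big)+\frac C\vartheta\Big(\bar\nu+\int e\Big)
\le\frac C{s^2}\int\chi_+^2+\frac C\vartheta\Big(\bar\nu+\int e\Big).
\]
By convexity and (B3), $\int\chi_+^2/s\le Y+C\EE$. Gronwall's inequality gives $\int\chi_+^2\le C\vartheta^{-C}\EE$, and then \eqref{oneside} gives $\chi\le C(\vartheta^{-C}\EE)^{1/3}$. For small $\delta_1$ this is less than $c_1\vartheta/2$, so by continuity it holds up to $\tau_0$. Evaluating at $P_0$, we get
\begin{equation}\label{down}
\Phi(P_1)+\mathcal A(P_1,P_0)\le\Phi(P_0)+C\vartheta .
\end{equation}

\emph{Step 3: the Hopf--Lax solution.} For $P\in R'$ let $S(P)$ be the infimum of $\Phi(P')+\mathcal A(P',P)$ over earlier points $P'\in R_1\setminus R_{3K}$. Iterating \eqref{down} and using convexity, we find $S\le\Phi+CW\vartheta$. By \eqref{coarse}, only points $P'$ as in \eqref{up} matter in the infimum. Hence $|S-\Phi|\le CW\vartheta$. Also $S$ is locally an infimum of solutions of $S_\tau+S_\xi^2/2=0$ with uniformly bounded first and second derivatives. So $\bar\alpha=S_\xi$ is an entropy solution with the stated bounds, and the estimate on segments follows. Finally,
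\[
\tfrac12(\alpha-\bar\alpha)^2=(S-\Phi)_\tau+\bar\alpha(S-\Phi)_\xi+O(e+\bar\nu).
\]
Integrate this by parts over $R'$, noting that $\bar\alpha(\cdot,\tau)$ has variation at most $CW$. The mollification is removed by Helly's theorem.
\end{proof}

We shall use the following standard facts \cite{Da}. The map $\tau\mapsto\bar\alpha$ is Lipschitz in $L^1_{loc}$. From a.e.\ point of each time slice issues a backward straight characteristic, which reaches the boundary and along which $\bar\alpha$ is constant. Two such characteristics do not cross. Lastly $S(P)\le S(P')+\mathcal A(P',P)$, with equality along characteristics.

\subsection{Estimates in a backward cone}

Let $c_0=\frac1{100}$ and let $\sigma$ be small. Put
\[
\xi=y-(\theta+\kappa c_0\sigma)t,\quad \xi^*=-y-(\theta+\kappa c_0\sigma)t,\quad \tau=\kappa\sigma t,\quad \mathcal C=\{0<\xi,\xi^*<\sigma^{-2}\}.
\]
In this subsection we assume that in $\mathcal C$
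\begin{equation}\tag{H$_\sigma$}\label{H}
a,b\le\sigma,\qquad |F|\le\sigma^{m+5},\qquad \int_IV\,dy\le K_*\sigma\ \text{ for unit segments } I\subset\{\xi,\xi^*>K_*\}.
\end{equation}
Constants depend on $\gamma$ and $K_*$. Put $h=1+V/\sigma\le C/\sigma$. Double integrals are taken in $dy\,dt$ unless stated otherwise.

In the coordinates $(\xi,\xi^*)$, a \emph{2-tube} is a $1\times\sigma^{-1}$ rectangle, a \emph{1-tube} is a $\sigma^{-1}\times1$ rectangle, and a \emph{block} is a square of side $\sigma^{-1}$. A set is \emph{interior} if $d<\xi,\xi^*<\sigma^{-2}-d/\sigma$ on it. The constant $d$ will be enlarged finitely many times.

\begin{lemma}\label{cubic}
For interior unit squares $B$ and unit segments $I$,
\[
\iint_Bh^3\le C\sigma^{-1/2}\iint_{2B}h^2,\qquad \int_Ih^2dy\le C\sigma^{-3/4}.
\]
\end{lemma}

\begin{proof}
Take $\bar n^\theta=1+\sigma$ in \eqref{rel}. Then $|u|\le\bar n^\theta-n^\theta$, and
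\[
\mathsf D:=Jq_*-\big(nu^2+p(n)-p(\bar n)\big)\eta_*=\big(p(\bar n)-p(n)\big)(\eta_*-nu^2)\ge\big(p(\bar n)-p(n)\big)\Gamma(n),
\]
where $\Gamma=\frac{p(n|\bar n)}{\gamma-1}-\frac n2(\bar n^\theta-n^\theta)^2$. We have $\Gamma(\bar n)=\Gamma'(\bar n)=0$, $\Gamma(0)>0$ and
\[
\big(n^2(\Gamma/n)'\big)'=\theta(\theta+1)n^\theta(\bar n^\theta-n^\theta).
\]
Hence $\Gamma\ge(\bar n-n)^3/C$ on $[0,\bar n]$, and so $V^4\le C(\mathsf D+\sigma^4)$.

Let $\psi$ be a potential in $2B$ for the momentum equation, written with the flux $nu^2+p(n)-p(\bar n)$. Thus $\psi_y=J/j$, and $-\psi_t$ is the transformed flux up to $O(\|F\|_\infty)$. By \eqref{H} we can arrange $-C\sigma\le\psi\le0$. Test the inequality for $\eta_*$ with $-\psi$ times a cutoff. This gives $\iint_B\mathsf D\le C\sigma^3\iint_{2B}h^2$. Thus $\iint_Bh^4\le C\sigma^{-1}\iint_{2B}h^2$, and the Cauchy--Schwarz inequality gives the first claim.

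Next, $\iint_{2B}h^2\le C/\sigma$, so $\iint_Bh^2\le(\iint_Bh)^{1/2}(\iint_Bh^3)^{1/2}\le C\sigma^{-3/4}$. The energy inequality \eqref{ee} transfers this bound to segments.
\end{proof}

Put $\alpha=a/\sigma-c_0$, $v=\mathsf v/\sigma-c_0$ and $\eta=\mathsf h/\sigma^m$, with $k=(c_0-K)\sigma$. Let $\delta_0=\min(\frac14,\frac12+\lambda_-)$. In the variables $(\xi,\tau)$, Lemma \ref{expand} gives fluxes $f,q$ for which the first four differences in (B2) are $O(\sigma h^2)$, $O(\sigma h^3)$, $O(\sigma^{1+\lambda_-}h)$ and $O(\sigma^{1+\lambda_-}h^2)$. Also $v=O(h)$ and $f=O(h^2)$. With Lemma \ref{cubic}, it follows that for each fixed $K$, (B1)--(B3) hold on interior rectangles, with
\begin{equation}\label{errors}
e=C\sigma^{1/2+\delta_0}h^3,\qquad e_0=C\sigma^{\delta_0},\qquad |\nu|\le C\mu/\sigma+e\,d\xi\,d\tau .
\end{equation}
For Lipschitz $\zeta\ge0$ with compact support, \eqref{ee} reads
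\begin{equation}\label{energy}
\int\zeta\,d\mu+2\theta\iint(b^2\zeta_\xi+a^2\zeta_{\xi^*})=O\Big(\sigma^2\iint e\,(|\nabla\zeta|+\sigma\zeta)\Big).
\end{equation}

\begin{lemma}\label{tubes}
For interior tubes $\TT$ and blocks $\mathcal B$,
\[
\sigma\iint_\TT h^2\le C,\qquad \sigma\iint_\TT e\le C\sigma^{\delta_0},\qquad \mu(\mathcal B)\le C\sigma .
\]
\end{lemma}

\begin{proof}
Let $X$ and $Z$ be the suprema of $\sigma\iint_\TT h^2$ and $\sigma^2\iint_{\mathcal B}h^2$. Then $Z\le CX\le C/\sigma$. In each step below, the left side refers to a larger $d$ than the right side.

Lemma \ref{cubic} gives $\sigma\iint_\TT e\le C\sigma^{\delta_0}X$. Use \eqref{energy} with $\zeta=\zeta_1(\xi)\zeta_2(\xi^*)$, where each factor rises linearly from $0$ to $1$ on a unit interval, stays equal to $1$ for a length $1/\sigma$, and falls linearly over a length $1/\sigma$. The rising parts have the good sign. So for 2-tubes $\TT$,
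\begin{equation}\label{t1}
\mu(\mathcal B)+\iint_\TT b^2\le C\sigma(Z+\sigma^{\delta_0}X).
\end{equation}
Lemma \ref{L2} gives, with $\TT'$ a fixed enlargement of $\TT$ sideways and into the past,
\begin{equation}\label{t2}
\iint_\TT a^2\le C\big(\sigma+\mu(\TT')+\sigma^{1+\delta_0}X\big).
\end{equation}
Sum \eqref{t2} over the tubes of a block, use \eqref{t1}, and add the mirror image. This bounds $Z$ by $C(1+\sigma^{\delta_0}X)$. Inserting that in \eqref{t1} and \eqref{t2} bounds the new $X$ by $C(1+\sigma^{\delta_0}X)$. After $\lceil1/\delta_0\rceil$ repetitions $X\le C$, and all three claims follow.
\end{proof}

Lemma \ref{burgers} needs $\mu(\TT)\ll\sigma$. By Lemma \ref{tubes} this is true for most tubes. We now show that it is true for all of them.

\begin{lemma}\label{diss}
There is $\delta_2>0$ such that $\mu(\TT)\le C\sigma^{1+\delta_2}$ for all interior tubes.
\end{lemma}

\begin{proof}
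Let $\TT$ be a 2-tube, $\delta_2=\delta_0\delta_1/3$ and $\vartheta=\sigma^{\delta_2}$. Take $\zeta_2$ as above. Let $\zeta_1$ rise on a unit interval, equal $1$ across $\TT$, and then fall over a length $\vartheta/\sigma$. By \eqref{energy} and Lemma \ref{tubes},
\begin{equation}\label{t3}
\mu(\TT)\le C\sigma\vartheta-2\theta\iint\zeta_1'\zeta_2\,b^2 .
\end{equation}
Split this integral among $O(1/\sigma)$ disjoint 1-tubes. Enclose each of them in a rectangle $R'$ of bounded size in $(\xi^*,\tau)$. Call the tube bad if the corresponding $R$ has $\mu(R)>\sigma^{3/2}$. There are at most $C\sigma^{-1/2}$ bad tubes. Each contributes at most $C\sigma^2/\vartheta$ to \eqref{t3}, so together they contribute at most $C\sigma\vartheta$.

In any other tube $\EE\le C\sigma^{\delta_0}$. The mirror image of Lemma \ref{burgers} approximates $b/\sigma-c_0$ by some $\bar\alpha$, with error $C\vartheta^3$ in \eqref{close}. Let $P(\xi^*)$ be $\bar\alpha+c_0$ on the top side. On the support of $\zeta_1$, $\tau$ is within $C\vartheta$ of the top, so $\bar\alpha+c_0$ is within $C\vartheta$ of $P$ in $L^1(d\xi^*)$.

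Where $\zeta_1'<0$, the $L^2$ part of \eqref{close} gives $\iint|\zeta_1'|\,|b^2/\sigma^2-P^2|\le C\vartheta$. Where $\zeta_1'>0$, use $b^2/\sigma^2-P^2\ge2P(b/\sigma-P)$. On each segment $\zeta_1'\zeta_2P$ has bounded variation, so the segment part of \eqref{close} gives $\iint\zeta_1'\zeta_2(b^2/\sigma^2-P^2)\ge-C\vartheta$ over this region. Since $\iint\zeta_1'\zeta_2P^2=0$ over the whole tube, the tube contributes at most $C\sigma^2\vartheta$ to \eqref{t3}. Summing over the tubes proves the lemma.
\end{proof}

The next proposition turns a bound on one mean value into a pointwise bound in the past.

\begin{proposition}\label{back}
There are $d$ and $\delta_3\in(0,\frac14)$ such that the following holds for small $\sigma$, with $W=\sigma^{-\delta_3}$. Let $I$ be an interior unit segment with midpoint $(\xi_I,\tau_I)$. Then, a.e.\ in $\mathcal C\cap\{\xi<W,\ -W<\tau<\tau_I\}$:
\begin{itemize}
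\item[(i)] if $\int_Ia\,dy\le k\sigma$ and $k\le c_0/4$, then $a\le(k+1/W)\sigma$ where $\xi>\xi_I+d$ and $\tau>\tau_I-1$;
\item[(ii)] if $\int_I|a|\,dy\le k\sigma$ and $1/W\le k\le c_0/4$, then $a\le20k\sigma$ where $\xi>\xi_I+d+(c_0-k)(\tau_I-\tau)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: approximation.} Let $\tau_0=\tau_I-\sigma^{1/2}$. For small $\delta_3$ and large $d$, the previous lemmas apply in $R=(d/2,W^4)\times(-W^3,\tau_0)$ and give $\EE\le CW^7\sigma^{\delta_2}$. Hence Lemma \ref{burgers} yields $\bar\alpha$ with error at most $W^{-4m}$ in \eqref{close}. We may also assume $\sigma^{1/2}\le W^{-4m}$.

Apply Lemma \ref{burgers} once more, in a rectangle of bounded size with $I$ on its top side. It shows that the integral of $\alpha$ over any subinterval of $I$ changes by $O(W^{-4m})$ between the times $\tau_I$ and $\tau_0$. So there is a point $P_0=(\xi_0,\tau_0)$, with $|\xi_0-\xi_I|<1$, whose backward characteristic has a speed $\alpha_0$ satisfying
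\[
\alpha_0+c_0\le k+CW^{-2}\ \text{ in case (i)},\qquad |\alpha_0+c_0|\le2k\ \text{ in case (ii)}.
\]
For (ii) we divide $I$ into about $W^2$ equal pieces and use the bounded variation of $\bar\alpha$.

\emph{Step 2: bounds for $\bar\alpha$.} Since $-K\le\alpha_0<0$, this characteristic reaches the bottom of $R'$. Let $P=(\xi,\tau_0-T)$ with $\xi,T\le2W$, and write $\bar\alpha(P)=\alpha_0+c$. If $P$ is to the right of the characteristic, then $c\le CW^{-2}$, because characteristics do not cross. In case (i) this applies whenever $\xi>\xi_I+d/2$ and $T\le2$.

In case (ii), let $\xi>\xi_0+(c_0-k)T$, and suppose $P$ is to the left of the characteristic, at distance $l$. Then $l\le3kT$. Suppose $c>15k$, and follow the characteristic from $P$ backward for the time $l/c$, to a point $P'$. It lies in $\{\xi\ge\xi_0\}$, since $4k\le c_0$. Pass to the frame moving with speed $\alpha_0$, and normalize the potential $S$ to vanish on the characteristic from $P_0$. Then
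\[
S(P)\le\frac{l^2}{2T},\qquad S(P')=S(P)-\frac{cl}2,\qquad 0=S(P_0)\le S(P')+\frac{(2l)^2}{2T}.
\]
Thus $c\le5l/T\le15k$, a contradiction. So in the regions just described $\bar\alpha+c_0\le k_1$, where $k_1=k+CW^{-2}$ in case (i) and $k_1=17k$ in case (ii). Note that $k_1\ge-K_*$.

\emph{Step 3: bounds for $a$.} Let $Q$ be a point as in the statement, and write $\hat\phi=\phi-\phi(Q)$, $\hat t=t-t_Q$. For small $\iota>0$ the set
\[
\Omega=\{|\xi-\xi_Q|<d/4,\ \ \tau_Q-1<\tau<\tau_Q,\ \ y<y_Q+2\iota\}
\]
lies in $\mathcal C$. We apply Lemma \ref{DG} there, with a level $1+k_1\sigma+O(\sigma^2)$ that starts from $1+k_1\sigma$, and with
\[
\Psi=2+\min\big\{4\kappa\sigma(\hat t-4\hat\phi),\ -|\xi-\xi_Q|-C_1(\hat\phi+C_2\sigma\hat t),\ -(y-y_Q)/\iota\big\}.
\]
If $u+rs$ exceeds this level, then $u=1-r+O(\sigma)$ and $rs=r+O(\sigma)$. Hence
\[
\DD\phi\ge1-r-C\sigma,\qquad \DD y=\kappa(1-r)+\theta rj+O(\sigma)>0,\qquad |\DD\xi|\le C(|1-r|+\sigma).
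\]
With \eqref{clock} and suitable $C_1,C_2$, this gives $\DD\Psi\le C\sigma\one_{\{r\ge r_0\}}$.

Next, $|\nabla\phi|\le CV$, and the part of $\Omega$ with $\xi^*\le K_*+1$ is at bounded distance from $Q$. So \eqref{H} gives $|\hat\phi|\le C$ in $\Omega$, with $C$ independent of $d$ when $\sigma$ is small. Therefore, for large $d$, $\Psi\le0$ on the boundary of $\Omega$ below its top.

By Step 2, $\iint_\Omega(a/\sigma-k_1)_+^m\,d\xi\,d\tau\le CW^{-4m}$; the part with $\tau>\tau_0$ has measure $O(\sigma^{1/2})$. Lemma \ref{DG} now gives $a\le(k_1+CW^{-2})\sigma$ just below $Q$.
\end{proof}

\subsection{Lower bound of the density}

Let $I(P,\ell)$ be the segment with center $P$ and half-length $\ell$. Let $B(P,\ell)$ be the square with center $P$ and half-side $C_0\ell$. Both are taken in the variables $(x,t)$, and the large constant $C_0=C_0(\gamma)$ is fixed in the next proof. Put
\[
G(B)=\tfrac12\big(\sup_Bw-\inf_Bz\big)\ \ge\ \sup_Br .
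\]
Hypothesis (b) below says that the density $1$ is nearly minimal.

\begin{proposition}\label{harnack}
There are $\epsilon_0,\varepsilon,N>0$ depending only on $\gamma$ with the following property. Let $0<L\le\epsilon_0$, and consider an entropy solution in $Q_{L^{-N}}$ with $|F|\le L^N$. Assume that
\begin{itemize}
\item[(a)] $a,b\le\epsilon_0$ everywhere, and $a,b\le L$ in $B(0,\frac12)$;
\item[(b)] if $\sigma\ge L$, $\ell=(L/\sigma)^{1/2}$ and $a,b\le\sigma$ in $B(P,2\ell)\subset Q_{L^{-N}}$, then $\fint_{I(P,\ell)}r\ge1-10^3\sigma$.
\end{itemize}
Then $G(B(P,4))\le\fint_{I(0,1)}r\,dx+L^{1+\varepsilon}$ for some $P$ with $|P|\le C$.
\end{proposition}

\begin{proof}
Normalize $y(0,0)=0$. Fix $t_0=t_0(\gamma)$ so that $|y|<\theta(t_0-2)$ on $I(0,1)$, and put $s=t_0-t$. Fix $C_0$ so that $B(0,\frac12)\supset\{|y|<2\theta s,\ s<20+t_0\}$.

Where $a,b\le\sigma$ we have $V\le4\sigma+2(1-r)$. So (b) implies, for $\sigma\ge L$,
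\begin{equation}\label{morrey}
\fint_IV\,dy\le C\sigma\quad\text{if }|I|\ge(L/\sigma)^{1/2}\text{ and }a,b\le\sigma\text{ within distance }C(L/\sigma)^{1/2}\text{ of }I .
\end{equation}
This fixes $K_*$ in \eqref{H}, and hence $d$ and $\delta_3$. Take $\varepsilon=\delta_3/10$, $N_1=4/\varepsilon$ and $N=N_1+m+6$. Put $o_A=(L/A)^{1/4}$ and
\[
\Omega(A,T)=\{|y|<(\theta+\kappa c_0A)(s-o_A),\ s<T\}.
\]
Let $\mathcal P(L_1)$ be the statement that $a,b\le A$ in $\Omega(A,(A/L_1)^{N_1})$ for all $A\in[L_1,\epsilon_0^{1/2}]$. By (a) it holds for $L_1\ge\epsilon_0$.

\emph{Step 1: $\mathcal P(2L_1)$ implies $\mathcal P(L_1)$ when $L_1\ge C_3L$.} We choose the constants $\varepsilon_1$, $\varepsilon_3$, $1/C_3$, $\epsilon_0$ small, in this order. Let $L_1\le A\le\epsilon_0$, $Q\in\Omega(A,(A/L_1)^{N_1})$ and $T=s(Q)$. By symmetry it suffices to prove $a\le A$ near $Q$. By (a) we may assume $T\ge20$.

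Put $\sigma=A^{1-\varepsilon}$ and $\varepsilon_2=(\varepsilon_1/2)^{N_1}$. From $\mathcal P(2L_1)$ and (a),
\begin{equation}\label{two}
a,b\le\sigma\ \text{ in }\Omega(\sigma,\sigma^{-3}T),\qquad a,b\le\varepsilon_1A\ \text{ in }\Omega(\varepsilon_1A,\varepsilon_2T)\cup B(0,\tfrac12).
\end{equation}
(If $\varepsilon_1A<2L_1$, then $\varepsilon_2T<1$ and the second region is just $B(0,\frac12)$.)

Let $X=y+\theta s$, $\ell=o_A+AT+X(Q)_+\le CT$ and $\ell'=\varepsilon_3\ell$. Let $I'$ be the segment $\ell'<X<2\ell'$ at $s=s':=4\ell'/\theta$, moved slightly to a Lebesgue time. For small $\varepsilon_3$ we have $2s'\le\varepsilon_2T$. The set $\{|y|<\theta s-\ell'/2,\ s<2s'\}$ lies in $B(0,\frac12)$ if $s'\le10$, and in $\Omega(\varepsilon_1A,\varepsilon_2T)$ otherwise. Moreover $(L/(\varepsilon_1A))^{1/2}=\varepsilon_1^{-1/2}o_A^2$ is much smaller than $\ell'$ when $C_3$ is large. So \eqref{morrey} and \eqref{two} give
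\[
\fint_{I'}|a|\,dy\le C\varepsilon_1A\le A/40 .
\]

Move the origin to the apex of $\Omega(\sigma,\cdot)$, and take $\ell_0=\ell(A/\sigma)^{1/4}\ge o_\sigma$ as the unit. Then \eqref{H} holds, by \eqref{morrey} and \eqref{two}. Since $\ell'/\ell_0$ is large, $I'$ contains an interior unit segment $I$ with $\int_I|a|\le k\sigma$, where $k=A/(20\sigma)\in[1/W,c_0/4]$. At $Q$ we have $\xi,|\tau|\le C(\sigma/A)^{5/4}<W$. Since $X(Q)>\theta o_A-\kappa AT/100$ and $s'\le T/2$,
\[
\ell_0\big[\xi_Q-\xi_I-(c_0-k)(\tau_I-\tau_Q)\big]\ge X(Q)+\frac{\kappa AT}{40}-2\ell'\ge\frac\ell C>d\,\ell_0 .
\]
Proposition \ref{back}(ii) gives $a\le A$ near $Q$. This completes Step 1, and so $\mathcal P(C_3L)$ holds.

\emph{Step 2.} Let $\sigma=L^{1-\varepsilon}$. Take a unit between $o_\sigma$ and $2o_\sigma$ for which $I(0,1)$ is a union of unit segments in $y$. By $\mathcal P(C_3L)$ and \eqref{morrey}, \eqref{H} holds at the apex of $\Omega(\sigma,\cdot)$. Apply Proposition \ref{back}(i) to the unit segment with the smallest mean of $a$, and do the same for $b$. Let $P$ lie on $y=0$, at a large fixed distance in the past. Then in $B(P,4)$
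\[
a\le\fint_{I(0,1)}a\,dy+\frac\sigma W,\qquad b\le\fint_{I(0,1)}b\,dy+\frac\sigma W .
\]
So $G(B(P,4))\le\fint_{I(0,1)}r\,dy+\sigma/W$. The means of $r$ in $dy$ and in $dx$ differ by at most $C\fint V^2\le C\sigma^{5/4}$, by Lemma \ref{cubic}. Finally $\sigma/W+C\sigma^{5/4}\le L^{1+\varepsilon}$.
\end{proof}

\begin{proposition}\label{minimum}
Let $N_2=4N$ and let $\epsilon$ be small in terms of $\gamma$. Suppose an entropy solution in $Q_1$ has $|F|\le1$, $a,b\le\epsilon$, and $\fint_Ir\ge1-\epsilon$ for all segments with $|I|\ge\epsilon^{N_2}$. Then $r\ge1-7\epsilon$, and hence $V\le18\epsilon$, a.e.\ in $Q_{1/2}$.
\end{proposition}

\begin{proof}
Let $\ell_1=\epsilon^{N_2}$. For $\varrho>0$, $P\in Q_{3/4}$ and $0<\ell\le4\ell_1$, define
\[
\mathcal M(P,\ell)=\frac12\Big(G(B(P,\ell))+\fint_{I(P,\ell)}r\Big)+\pi(P,\ell)-\ell^{1/N_2},\qquad
\pi(P,\ell)=\Big(\frac{\varrho+\operatorname{dist}(P,Q_{1/2})^4}{\ell}\Big)^2 .
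\]
Let $\mathfrak m_\varrho=\min(1,\inf\mathcal M)$. Only pairs with $\pi\le2$ matter, so $\mathfrak m_\varrho$ is continuous in $\varrho>0$. Also $\mathfrak m_1=1$. We claim that $\mathfrak m_\varrho$ never equals $1-3\epsilon$. Then $\mathcal M>1-3\epsilon$ for all $\varrho$, and letting $\varrho\to0$ gives $\fint_{I(P,\ell)}r\ge1-7\epsilon$ for $P\in Q_{1/2}$, as required.

Suppose $\mathfrak m_\varrho=1-3\epsilon$. Choose $(P,\ell)$ with $\pi=\pi(P,\ell)\le2$ and $\mathcal M(P,\ell)\le\mathfrak m_\varrho+\varrho^2$, and note that $\varrho^2\le16\ell_1^2\pi$. The hypothesis on the means forces $\ell<\ell_1$, and $P$ is close to $Q_{1/2}$. Write $G=G(B(P,\ell))$ and $\bar r=\fint_{I(P,\ell)}r$. Then $\bar r\le G\le1+\epsilon$ and $\bar r\le1-\pi$. Consequently
\[
1-3\epsilon\le\mathcal M(P,4\ell)\le1+\epsilon-\frac\pi8+\frac\pi{16},
\]
so $\pi\le64\epsilon$. Since $\frac12(G+\bar r)\ge\mathfrak m_\varrho-\pi$, we obtain
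\[
L:=2\big(G-\bar r+\pi+\ell^{1/N_2}\big)\le C\epsilon,\qquad G-\mathfrak m_\varrho\le L/2 .
\]

Normalize the state with $r=\mathfrak m_\varrho$ and $u=\frac12(\sup w+\inf z)=O(\epsilon)$, the extrema being taken over $B(P,\ell)$. Take $P$ as the origin and $\ell$ as the unit. This distorts squares only by $O(\epsilon)$. Since $\ell L^{-N}\le\ell^{3/4}$, the domain, the force and hypothesis (a) are as in Proposition \ref{harnack}. In the original variables, if $|P'-P|\le\ell^{1/2}$ and $\ell'=\ell(L/\sigma)^{1/2}$, then $\pi(P',\ell')\le128(\pi+\ell^2)\sigma/L\le128\sigma$. So (b) follows from $\mathcal M(P',\ell')\ge\mathfrak m_\varrho$.

Proposition \ref{harnack} yields $P'$ with $|P'-P|\le C\ell$ and $G(B(P',2\ell))\le\bar r+L^{1+\varepsilon}$. Then
\[
\mathcal M(P',2\ell)\le\bar r+L^{1+\varepsilon}+\frac\pi2+C\ell^6-(2\ell)^{1/N_2}\le\mathcal M(P,\ell)-\frac LC<\mathfrak m_\varrho,
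\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eps}]
The function $\phi$ is $CM^C$-Lipschitz and $\|\nabla\phi\|_{L^1}\le\epsilon_*$. So its oscillation is at most $CM^C\epsilon_*^{1/3}$. Translate any point of $Q_1$ to the origin, set $\phi=0$ there, and let $M'=(1+\theta)M$. Apply Lemma \ref{DG} with $k=1+\|F\|_\infty(t+1)$ and
\[
\Omega=\{|x|+M't<\tfrac14,\ -\tfrac14<M't<0\},\qquad \Psi=2+\min\{16M'(t-4\phi),\,-8(|x|+M't)\}.
\]
By \eqref{clock} and symmetry we get $a,b\le CM^C\epsilon_*^{1/(m+1)}$ in $Q_1$. Also $|\fint_I(1-n)|\le CM^C\epsilon_*^{1/3}/|I|$ on segments. Together these bounds give the hypotheses of Proposition \ref{minimum} with $\epsilon=CM^C\epsilon_*^\beta$, for a small $\beta>0$.
\end{proof}

\section{Large time behavior of weak solutions}\label{large}

From now on $F=E-u$ and $\phi=\w E-E$. Thus $\phi_x=\w N-n$, $\phi_t=J$, and $\phi$ vanishes at $x=0,1$. Integrals in $x$ are over $(0,1)$.

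\subsection{Proof of Theorem \ref{main}}

Conservation of mass gives $|E|\le D^*$. Use $g(s)=(|s|-k)_+^2$ with $k=M_1+M_1^\theta+D^*t$. Since $g'$ is odd and nondecreasing, $u\eta^{g'}\ge0$. So $\int\eta^g$ is nonincreasing, and it vanishes initially. Every entropy solution therefore satisfies
\begin{equation}\label{linear}
|u|+r\le C(1+t).
\end{equation}

Existence is standard. Add the viscosity $\varepsilon(n,J)_{xx}$ to the periodic problem, with smooth positive symmetric data of the right mass. Symmetry and mass are preserved, so $|E|\le D^*$, and invariant regions give \eqref{linear}. By \cite{Di,DCL,LPT,LPS}, such bounded viscous approximations have a subsequence converging a.e.\ to an entropy solution, for every $\gamma>1$. A bounded source does not affect this compactness.

We next prove decay of the relative energy
\[
H=\frac12\int nu^2+\mathcal U,\qquad \mathcal U=\int\Big(\frac{p(n|\w N)}{\gamma-1}+\frac{\phi^2}2\Big)=\int\Big(\frac{p(n)-p(\w N)}{\gamma-1}+\frac{E^2-\w E^2}2\Big).
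\]
The last equality follows from \eqref{steady}, and the energy inequality reads $H'\le-\int nu^2$. To avoid using a bound on the density, we take the displacement as a multiplier, in the spirit of Carrillo, Choi and Tse \cite{CCT}.

Define $\w x(x,t)$ by $\int_0^{\w x}\w N=\int_0^xn$, and put $\chi=x-\w x$. Then $\chi$ is locally Lipschitz, vanishes at $x=0,1$, and satisfies $\chi_x=1-n/\w N(\w x)$ and $n\chi_t+J\chi_x=J$. Changing to the mass variable, and writing $\mathsf i(n)=p(n)/((\gamma-1)n)$, we have
\[
\mathcal U=\int n\Big[\mathsf i(n)-\mathsf i(\w N(\w x))+\int_{\w x}^x\Big(\int_0^{x'}D-\int_0^xn\Big)dx'\Big]dx\le-\int p(n)\chi_x-\int nE\chi-\frac{D_*}2\int n\chi^2 .
\]
The inequality uses $D\ge D_*$ and the convexity of $\mathsf i$ as a function of $1/n$. Testing the momentum equation with $\chi$ gives
\[
\frac d{dt}\int\Big(J\chi+\frac{n\chi^2}2\Big)=\int\big(nu^2+p(n)\chi_x+nE\chi\big)\le\int nu^2-\mathcal U-\frac{D_*}2\int n\chi^2 .
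\]
Hence $\mathcal L=H+\frac12\int(J\chi+\frac12n\chi^2)$ satisfies $\mathcal L'\le-\omega_0\mathcal L$ with $\omega_0=\frac12\min(1,D_*)$. Since $|\chi|\le|\phi|/D_*$ and $\int n\phi^2=\int\w N\phi^2$, the functional $\mathcal L$ is comparable to $H$. Therefore
\begin{equation}\label{Hdecay}
H(t)\le CH(0)e^{-\omega_0t},\qquad \int\big(|n-\w N|+|J|\big)\le Ce^{-\omega_0t/2}.
\end{equation}

Around any point $(x_0,t)$ with $t$ large, normalize the state $(\w N(x_0),0)$ and take $e^{-\omega_0t/4}$ as the unit. By \eqref{linear} and \eqref{Hdecay}, Theorem \ref{eps} applies with $M\le C(1+t)$ and $\epsilon_*\le C(1+t)e^{-\omega_0t/4}$. Using \eqref{linear} for bounded times, we obtain $\omega_1>0$ such that
\begin{equation}\label{first}
\|(n-\w N,u)(t)\|_{L^\infty}\le Ce^{-\omega_1t}\qquad(t>0).
\end{equation}
This proves Theorem \ref{main}.\qed

\subsection{The rate in $L^2$}

Put $\langle f,g\rangle=\int fg/\w N$ and $\mathcal Q(\phi)=\int(p'(\w N)\phi_x^2/\w N+\phi^2)$. As in \cite{HLYY}, $\phi$ solves a damped wave equation, which we write as
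\begin{equation}\label{wave}
\phi_{tt}+\phi_t+\w N\big[\phi-(p'(\w N)\phi_x/\w N)_x\big]=\big(\tfrac12\phi^2-nu^2-p(n|\w N)\big)_x .
\end{equation}
Let $\Lambda_i,\psi_i$ be the Dirichlet eigenvalues and orthonormal eigenfunctions of $\mathcal Q$ with respect to $\langle\cdot,\cdot\rangle$. The coefficients $\phi_i=\langle\phi,\psi_i\rangle$ satisfy
\begin{equation}\label{mode}
\phi_i''+\phi_i'+\Lambda_i\phi_i=O(H).
\end{equation}
By \eqref{first}, $2H=\langle J,J\rangle+\mathcal Q(\phi)$ and $\int nu^2=\langle J,J\rangle$, up to errors $O(e^{-\omega_1t}H)$. Test \eqref{wave} with $\phi/\w N$ and add the energy inequality. For $\mathcal K=2H+\langle J,\phi\rangle$ this gives
\begin{equation}\label{KK}
\mathcal K'\le-\mathcal K+Ce^{-\omega_1t}H .
\end{equation}
Up to the same error, $\mathcal K=\langle J+\frac\phi2,J+\frac\phi2\rangle+\sum(\Lambda_i-\frac14)\phi_i^2$. So for large $t$ we have $H\le C(\mathcal K+\sum_{\Lambda_i\le1/4}\phi_i^2)$, and this sum is finite.

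Suppose $H\le CH(0)e^{-2\beta t}$ with $0<\beta<\omega$. Then \eqref{mode} and \eqref{KK} give the same bound with any exponent below $\min(\omega,2\beta,\beta+\omega_1/2)$ in place of $\beta$. Starting from \eqref{Hdecay}, we reach every $\beta<\omega$. One more step gives $H\le CH(0)\rho^2$, which proves \eqref{rate2}.

For optimality take $n_0=\w N$ and $J_0=\epsilon\psi_1$. By \eqref{mode} and Duhamel's formula, $\phi_1=\epsilon f+O(\epsilon^2\rho)$, where $f''+f'+\Lambda_1f=0$, $f(0)=0$, $f'(0)=1$. Since $\limsup|f|/\rho>0$ and $|\phi_1|\le C\|n-\w N\|_{L^1}$, the last assertion of Theorem \ref{main2} follows for small $\epsilon$.

\subsection{The rate in $L^\infty$}

Let $0<\omega'<\omega$ and $\w r=\w N^\theta$. We now define $a,b,V$ from the normalized state $(n/\w N,u/\w r)$. Thus $a=w/\w r-1$ and $b=-z/\w r-1$. It suffices to bound
\[
\mathcal S=\sup_te^{\omega'\min(t,T)}\|V(t)\|_{L^\infty}
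\]
independently of $T$. Suppose $\mathcal S$ is large. Choose $t_1$ such that the supremum over $|t-t_1|<\frac12$ is at least $\mathcal S/2$, and put $\sigma=3\mathcal Se^{-\omega'\min(t_1,T)}$. Then
\begin{equation}\label{sup}
V\le\sigma e^{\omega'(t_1-2-t)_+},\qquad \sup_{|t-t_1|<1/2}V\ge\sigma/10 .
\end{equation}
By \eqref{first}, $t_1$ is as large and $\sigma$ as small as we wish. Fix a small $\epsilon>0$. We shall prove $V\le C\epsilon\sigma$ for $|t-t_1|<\frac12$, which contradicts \eqref{sup}.

We work for $t\ge t_1-T_1-1$, where $T_1=T_1(\epsilon)$ is a large constant. The symbols $O(\cdot)$ may depend on it. Choose $\delta_4\in(0,\frac14)$ with $(1+\delta_4)\omega'<\omega$. Since $\sigma\ge e^{-\omega't_1}$, \eqref{rate2} gives
\begin{equation}\label{small}
\|V(t)\|_{L^2}+\|\phi(t)\|_{L^\infty}=O(\sigma^{1+\delta_4}).
\end{equation}

Put $Y=\int_0^xdx/\w r$, and treat $\w r$ as a variable parameter in the entropy inequalities. The convex weak pairs, evaluated at the normalized state, then satisfy $\eta_t+q_Y\le\eta_a\Sigma_a+\eta_b\Sigma_b$. Here $\Sigma_a,\Sigma_b$ are the sources of $a,b$ along characteristics, computed as for smooth solutions. Using $\w E=\theta\w r\w r_x$ we find
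\[
\Sigma_a=\frac F{\w r}-\frac{\lambda_2w\,\w r_x}{\w r^2}=-\Gamma(x)\,a+O(|b|+\sigma^{1+\delta_4}),\qquad \Gamma=\tfrac12+(\kappa+\theta)\w r_x .
\]
Both sources are $O(V+|\phi|)$, and $\Gamma$ is Lipschitz.

Let $y=Y-\kappa'\phi/(\w N\w r)$. Its derivatives $y_t,y_Y$ are those of Section \ref{prelim} for the normalized state, except for an error $O(\sigma^{1+\delta_4})$ in $y_Y$. So \eqref{ee}--\eqref{hh} remain valid with two changes. First, each density and its flux acquire an error of $O(\sigma^{1+\delta_4})$ times that density. Second, the terms $O(|F|)$ are replaced, respectively, by
\begin{equation}\label{sources}
O(V^2+\phi^2),\qquad \Sigma_a+O(\sigma^2),\qquad m(a-k)_+^{m-1}(\Sigma_a-k')+O(\sigma^{m+1}).
\end{equation}
Here we allow $k=k(t)$ with $k,k'=O(\sigma)$.

\emph{Step 1: means at the scale $\sigma^{1+\delta_5}$.} Fix $y_0$ and put $\xi=(y-y_0-\theta(t-t_1))/\sigma$. Consider the strip $\TT=\{|\xi|<W,\ t_1-T_1<t<t_1+1\}$, with $W=W(T_1)$ large. Test \eqref{ee} with a cutoff in time multiplied by a function of $y-\theta t$ that rises across a slightly wider strip and then falls over a unit length. By \eqref{small},
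\begin{equation}\label{strip}
\mu(\TT)+\sigma^{-1}\iint_\TT b^2\,dy\,dt=O(\sigma^{2+2\delta_4}).
\end{equation}
Let $\mathfrak g(t)=\exp\int_{t_1}^t\Gamma$, with $\Gamma$ evaluated on the line $Y=y_0+\theta(t-t_1)$. Since $\w r_x=(\log\w r)_Y$, the factor $\mathfrak g$ is comparable to $e^{(t-t_1)/2}$, uniformly in $T_1$. Put
\[
d\tau=\kappa\,dt/\mathfrak g,\quad \alpha=\mathfrak ga/\sigma,\quad v=\mathfrak g\mathsf v/\sigma,\quad \eta=(\mathfrak g/\sigma)^m\mathsf h,\quad k=-K\sigma/\mathfrak g .
\]
These factors cancel the terms containing $\Gamma$ in \eqref{sources}. So (B1)--(B3) hold with $e=O(\sigma^{\delta_4}+|b|/\sigma)$ and $|\nu|\le O(\sigma^{-2})\mu+e\,d\xi\,d\tau$. By \eqref{strip}, $\EE=O(\sigma^{\delta_4})$.

By \eqref{sup}, $|\alpha|\le Ce^{-(1/2-\omega')(t_1-t)}$ with $C$ independent of $T_1$. Hence $K$ and $\delta_1$ in Lemma \ref{burgers} do not depend on $T_1$, and $|\alpha|\le\epsilon$ near the bottom of $R'$ when $T_1$ is large. There \eqref{close} and $\bar\alpha_\xi\le C$ give $|\bar\alpha|\le2\epsilon$ for $|\xi|<W/2$. The characteristics carry this bound to all points with $|\xi|\le1$. Put $\delta_5=\delta_4\delta_1/2$. Since $y_0$ is arbitrary, \eqref{close} and symmetry give
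\begin{equation}\label{means}
\Big|\fint_Ia\,dy\Big|,\ \Big|\fint_Ib\,dy\Big|\le3\epsilon\sigma\qquad\text{for } |I|\ge\sigma^{1+\delta_5},\ |t-t_1|<1 .
\end{equation}

\emph{Step 2: smaller scales.} Take any $\ell\le\sigma^{1+\delta_5}$ as the unit, and use the variables of Section 3.3 in a region of size $O(1/\sigma)$. The sources \eqref{sources} are multiplied by $\ell$. So (B1)--(B3), the bound on $\nu$ in \eqref{errors}, and \eqref{energy} hold with $e=e_0=C\sigma^{\delta_5}$. Since now $h\le2$, the conclusions of Lemma \ref{tubes}, with $\delta_5$ for $\delta_0$, follow at once from \eqref{energy}. The proof of Lemma \ref{diss} uses nothing else.

Apply Lemma \ref{burgers} in a rectangle of large constant height $W'$ and width $CW'$. The error in \eqref{close} is $O(\sigma^{2\delta_6})$, where $\delta_6>0$ does not depend on $\ell$ or $W'$. Near the middle of the top side $\bar\alpha_\xi\le2/W'$, because characteristics do not cross. So each value of $\bar\alpha$ there lies, up to $C/W'$, between its means over the adjacent unit segments to the right and to the left. Thus a bound of the form \eqref{means} for $|I|\ge\ell$ implies the same bound for $|I|\ge\ell\sigma^{\delta_6}$, with a loss of $C\sigma/W'$.

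Let $N_3=2N_2+m+6$. After a fixed number of such steps, with $W'$ large, \eqref{means} holds with $4\epsilon\sigma$ for all $|I|\ge\sigma^{N_3+1}$.

\emph{Step 3: pointwise bounds.} Around any point $(x_0,t)$ with $|t-t_1|<\frac12$, normalize the constant state $(\w N(x_0),0)$ instead. Within distance $C\sigma^2$ this changes $a$, $b$ and their means, in $dx$ or in $dy$, by $O(\sigma^2)$. With the unit $\sigma^{N_3}$, hypothesis (H$_{2\sigma}$) holds for every nearby apex. So Proposition \ref{back}(i) gives $a,b\le C\epsilon\sigma$. With the unit $\sigma^2$, Proposition \ref{minimum} then gives $V\le C\epsilon\sigma$, where $C$ is independent of $\epsilon$.

For small $\epsilon$ this contradicts \eqref{sup}. Hence $\mathcal S$ is bounded. Since $|E-\w E|\le\|n-\w N\|_{L^\infty}$, \eqref{rateinf} follows, and Theorem \ref{main2} is proved.\qed

\end{document}
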